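\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Outer}{\mathcal{O}}
\newcommand{\Chain}{\mathcal{B}}
\newcommand{\dmin}{d_{\text{min}}}
\newcommand{\dP}{\delta_{\text{P}}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\outp}{\operatorname{out}}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\sloppy

\title{Codes on the Pentagon Above the Zero-Error Capacity: The Plotkin Point Is at Least 12/25}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study codes on the pentagon, where adjacent symbols are at distance one and non-adjacent symbols are at infinite distance. The Plotkin point of this problem is the supremum of the relative distances that can be achieved at rates above the zero-error capacity $\frac12\log5$. It was known to lie between $2/5$ and $1-1/\sqrt5\approx0.553$. We prove that it is at least $12/25$. The codes are linear. They are built from optimal zero-error codes with memory, in which the coset of Shannon's code used in each pair of coordinates depends on the preceding symbols. We also show that no construction of this causal type can exceed $1/2$. As an application, we improve the best known lower bound on the reliability function of the five-input typewriter channel just above its zero-error capacity, for every crossover probability. The exact Plotkin point remains open.
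\end{abstract}

\section{Introduction}
\label{sec:intro}

Two classical problems of coding theory meet when a distance is allowed to be infinite. If only the infinite values are taken into account, one asks for the zero-error capacity of a graph. If all values are finite, one asks for the usual trade-off between rate and minimum distance. Between the two lies the question of how much distance can be retained at rates slightly above the zero-error capacity. In Hamming spaces the zero-error capacity is zero, and the answer is given by the Plotkin bound and by random codes. For graphs with a positive capacity, much less is known.

Dalai \cite{dalai} obtained a common extension of the bounds of Elias and Lov\'asz for such distances, and he proposed the pentagon as the test case for further work. Its zero-error capacity is $\frac12\log5$ \cite{shannon}, \cite{lovasz}. Dalai and Polyanskiy \cite{dp-pentagon} then proved that higher rates are achievable at every relative distance below $2/5$, and that they are not achievable at relative distance $1-1/\sqrt5$. The threshold was called the Plotkin point, and its value was left open in \cite{dp-pentagon} and \cite{cdp}. To the best of our knowledge, neither end of this interval has been moved since.

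In this paper we raise the lower end from $2/5$ to $12/25$, which removes more than half of the gap. In operational terms, a typewriter channel with five inputs can be used above its zero-error capacity against an adversary who shifts any fixed fraction less than $24\%$ of the symbols, where the earlier figure was $20\%$. The result also shows that unions of cosets of products of Shannon's code, on which the earlier lower bounds for both the distance and the reliability function are based, are not optimal.

We do not determine the Plotkin point, and we do not improve the upper bound. We prove that our method cannot go beyond $1/2$, so that attaining the upper bound, if possible at all, requires codes of a different kind.

\section{Notation and Problem Definition}
\label{sec:notation}

\subsection{Minimum Distance of Codes}

We identify the vertices of the pentagon with the field $\F_5=\{0,\pm1,\pm2\}$. The weight of a symbol is
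\begin{equation}
w(0)=0,\qquad w(\pm1)=1,\qquad w(\pm2)=\infty .
\end{equation}
The weight of a sequence is the sum of the weights of its symbols, and the distance between two sequences is $d(\bm{x},\bm{x}')=w(\bm{x}-\bm{x}')$. A sequence is called \emph{finite} if its weight is finite, that is, if its entries lie in $\{0,\pm1\}$. We write $|\bm{x}|$ for the number of nonzero entries of $\bm{x}$.

The minimum distance $\dmin(\Code)$ of a code $\Code\subseteq\F_5^n$ is the least distance between two distinct codewords. For a linear code it is the least weight of a nonzero codeword. A code with $\dmin(\Code)=\infty$ is a \emph{zero-error code}. Let $M(n,D)$ be the largest size of a code of length $n$ with minimum distance at least $D$, and put
\begin{equation}
R^*(\delta):=\limsup_{n\to\infty}\frac1n\log M(n,\delta n).
\end{equation}
Logarithms are natural. The largest rate of zero-error codes is $C_0:=\frac12\log5$, so $R^*(\delta)\ge C_0$ for all $\delta$. The quantity we study is the Plotkin point
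\begin{equation}
\dP:=\sup\{\delta: R^*(\delta)>C_0\}.
\end{equation}

\subsection{Syndromes of Pairs}

For a pair $z=(a,b)\in\F_5^2$ we define three linear forms,
\begin{equation}
S(z):=b-2a,\qquad U(z):=2(a+b),\qquad V(z):=a-b .
\end{equation}
They satisfy $S=U+V$. We call $S(z)$ the \emph{syndrome} of $z$. The five pairs with syndrome zero form Shannon's code $\{(a,2a)\}$.

A finite pair is called \emph{light} if it has weight one and \emph{heavy} if it has weight two. The eight nonzero finite pairs are listed in Table~\ref{tab:pairs}, from which the next lemma can be read off.

\begin{table}[ht]
\centering
\caption{The nonzero finite pairs}
\label{tab:pairs}
\begin{tabular}{r|cc|cc}
$S$ & light pair & $(U,V)$ & heavy pair & $(U,V)$\\
\hline
$1$  & $(0,1)$  & $(2,-1)$  & $(-1,-1)$ & $(1,0)$\\
$2$  & $(-1,0)$ & $(-2,-1)$ & $(1,-1)$  & $(0,2)$\\
$-1$ & $(0,-1)$ & $(-2,1)$  & $(1,1)$   & $(-1,0)$\\
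$-2$ & $(1,0)$  & $(2,1)$   & $(-1,1)$  & $(0,-2)$
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:pairs}
The following statements hold.
\begin{enumerate}
\item[(a)] The only finite pair with syndrome zero is $(0,0)$.
\item[(b)] Each nonzero syndrome belongs to exactly one light pair and exactly one heavy pair.
\item[(c)] Every light pair has $U\in\{\pm2\}$ and $V\in\{\pm1\}$.
\end{enumerate}
\end{lemma}

Part (a) says that Shannon's code is a zero-error code. The statement on light pairs in part (b) says that it is also a perfect single-error-correcting code in the Lee metric \cite{golomb-welch}.

\section{Previous Bounds for the Pentagon}
\label{sec:previous}

\subsection{Upper Bounds}

The extension of the Elias bound in \cite{dalai} applies to the pentagon, but Dalai found it to be weak at rates close to $C_0$. Dalai and Polyanskiy \cite{dp-pentagon} obtained a better bound in that range by combining Lov\'asz's construction with the linear programming method of \cite{mrrw}. It shows that $R^*(\delta)=C_0$ for $\delta\ge1-1/\sqrt5$, so that
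\begin{equation}
\label{eq:upper}
\dP\le1-\frac1{\sqrt5}.
\end{equation}
This is the only upper bound that we quote.

\subsection{The Coset Construction}

The lower bound of \cite{dp-pentagon} is obtained as follows. Split the $n$ coordinates into $n/2$ pairs, and take all sequences whose vector of syndromes lies in a given outer code over $\F_5$. By Lemma~\ref{lem:pairs}, two distinct sequences with the same syndromes are at infinite distance. Otherwise, each differing syndrome contributes at least one to their distance. An outer code meeting the Gilbert--Varshamov bound gives
\begin{equation}
\label{eq:dp}
R^*(\delta)\ge C_0+\frac12\big[\log5-h(2\delta)-2\delta\log4\big],\qquad 0<\delta\le\frac25,
\end{equation}
where $h$ is the binary entropy function.

No outer code can take this construction beyond $2/5$. By the Plotkin bound \cite{plotkin}, a large outer code has two words that differ in at most a fraction $4/5+o(1)$ of their positions. Each difference can be realized by a light pair, which has one nonzero symbol in two coordinates.

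\subsection{Our Construction}

The loss in the coset construction comes from the pairs in which two codewords use the same coset. A pair offers only five cosets, so this happens one time in five if the coset is determined by the outer codeword alone.

However, the coset may also depend on the symbols already written, and this costs no rate. Suppose that two codewords differ by a light or zero pair in each of two places. By Lemma~\ref{lem:pairs}(c), the value of $U$ in the first place plus the value of $V$ in the second distinguishes them, unless both differences are zero. If this sum selects a later coset, then the later pair differs as soon as one of the two earlier pairs does.

A heavy difference can defeat this mechanism, but it contributes one more unit to the distance. The point of our construction is to arrange that this unit always makes up for the damage, however often the mechanism is repeated. We obtain in this way $25$ optimal zero-error codes whose mutual relative distances tend to $1/2$.

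The last step, adding an outer code, is the same as in \cite{dp-pentagon} and is an instance of concatenation \cite{forney}. Our inner codes are truncated convolutional codes with unit memory. Studying such a code through the growth of the weight along paths that avoid the zero state is a classical idea; see for example \cite{thommesen-justesen}.

\section{Zero-Error Codes with Memory}
\label{sec:construction}

\subsection{Cells}

A \emph{cell} is a vector $Z=(z_1,z_2)\in\F_5^4$, viewed as two pairs $z_1=(a_1,b_1)$ and $z_2=(a_2,b_2)$. We associate with it two elements of $\F_5^2$, its \emph{input state} and its \emph{output state}:
\begin{align}
\inp(Z)&:=\big(S(z_1),\,S(z_2)\big),\label{eq:in}\\
\outp(Z)&:=\big(U(z_1)+V(z_2),\;U(z_2)+V(z_1)\big).\label{eq:out}
\end{align}
Thus each of the two syndromes is split as $U+V$, and the two $V$ parts are exchanged. Both maps are linear. The construction rests on the following inequality.

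\begin{lemma}
\label{lem:cell}
Let $Z$ be a nonzero finite cell. Then $\inp(Z)\ne0$, $\outp(Z)\ne0$, and
\begin{equation}
\label{eq:cell}
w(Z)\ge2+|\inp(Z)|-|\outp(Z)| .
\end{equation}
If $Z$ contains no heavy pair, then $|\outp(Z)|=2$ and equality holds in \eqref{eq:cell}.
\end{lemma}

\begin{IEEEproof}
The input state is nonzero by Lemma~\ref{lem:pairs}(a). For the output state, pair the four coordinates in a different way, and put
\begin{equation*}
r_1:=S(a_1,b_2)=b_2-2a_1,\qquad r_2:=S(a_2,b_1)=b_1-2a_2 .
\end{equation*}
Since $-4=1$ in $\F_5$, we have
\begin{equation*}
2r_2-r_1=2(a_1+b_1)+(a_2-b_2)=U(z_1)+V(z_2).
\end{equation*}
By symmetry, $\outp(Z)=(2r_2-r_1,\,2r_1-r_2)$. This is an invertible linear function of $(r_1,r_2)$, because its determinant is $1-4\ne0$. Lemma~\ref{lem:pairs}(a), applied to the new pairs, gives $(r_1,r_2)\ne0$. Hence $\outp(Z)\ne0$.

Let $f$ be the number of heavy pairs among $z_1,z_2$. By Lemma~\ref{lem:pairs}(a), the number of nonzero pairs is $|\inp(Z)|$, so
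\begin{equation*}
w(Z)=|\inp(Z)|+f .
\end{equation*}
Thus \eqref{eq:cell} is equivalent to $f+|\outp(Z)|\ge2$. If $f\ge1$, this holds because $\outp(Z)\ne0$.

If $f=0$, then $U(z_1)\in\{0,\pm2\}$ and $V(z_2)\in\{0,\pm1\}$ by Lemma~\ref{lem:pairs}(c). Their sum can vanish only if both terms vanish. By Lemma~\ref{lem:pairs}(c) again, this would force $z_1=z_2=0$. So the first entry of $\outp(Z)$ is nonzero, and by symmetry so is the second.
\end{IEEEproof}

\subsection{Chains}

For an integer $T\ge1$, a \emph{chain} is a sequence of cells $(Z_1,\ldots,Z_T)\in\F_5^{4T}$ such that
\begin{equation}
\label{eq:chain}
\inp(Z_{t+1})=\outp(Z_t),\qquad 1\le t<T .
\end{equation}
Its \emph{label} is $\inp(Z_1)\in\F_5^2$. The chains form a linear code, and the label is a linear function on it. We write $\Chain_T(\sigma)$ for the set of chains with label $\sigma$. Every state is the input state of exactly $25$ cells, so
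\begin{equation}
\label{eq:size}
|\Chain_T(\sigma)|=25^T=e^{4TC_0}\qquad\text{for every }\sigma\in\F_5^2 .
\end{equation}

\begin{lemma}
\label{lem:chain}
The only finite chain with label zero is the zero chain. For $\sigma\ne0$, the least weight of a chain with label $\sigma$ is
\begin{equation}
\label{eq:omega}
\omega_T(\sigma):=2T-2+|\sigma| .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Consider a finite chain. If its label is zero, then $Z_1=0$ by Lemma~\ref{lem:cell}. Hence $\inp(Z_2)=\outp(Z_1)=0$, and by induction all cells vanish.

If its label $\sigma$ is nonzero, then $Z_1\ne0$. Lemma~\ref{lem:cell} and \eqref{eq:chain} show by induction that all cells are nonzero. We may therefore sum \eqref{eq:cell} over the cells. The intermediate terms cancel by \eqref{eq:chain}, leaving
\begin{equation*}
\sum_{t=1}^Tw(Z_t)\ge2T+|\sigma|-|\outp(Z_T)|\ge2T-2+|\sigma| .
\end{equation*}
Equality holds if every nonzero syndrome along the chain is realized by its light pair, which is possible by Lemma~\ref{lem:pairs}(b).
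\end{IEEEproof}

Thus the $25$ sets $\Chain_T(\sigma)$ are zero-error codes of length $4T$ and rate exactly $C_0$. Any two of them are at distance $2T-1$ or $2T$.

\begin{example}
For $T=2$, the chains are the solutions $(a_1,b_1,\ldots,a_4,b_4)\in\F_5^8$ of
\begin{align*}
b_3-2a_3&=2(a_1+b_1)+(a_2-b_2),\\
b_4-2a_4&=2(a_2+b_2)+(a_1-b_1).
\end{align*}
The least weight is $0$ for one label, $3$ for eight labels and $4$ for sixteen labels. The average per coordinate is $11/25$, which already exceeds $2/5$.
\end{example}

\subsection{The Bound}

Let $\Outer$ be an $\F_5$-linear subspace of $(\F_5^2)^L$, and put $n=4TL$. We define
\begin{equation}
\label{eq:code}
\Code(\Outer):=\bigcup_{(\sigma_1,\ldots,\sigma_L)\in\Outer}\Chain_T(\sigma_1)\times\cdots\times\Chain_T(\sigma_L)\subseteq\F_5^n .
\end{equation}
This is a linear code, and by \eqref{eq:size} its rate is $C_0+\frac1n\log|\Outer|$. Put $\omega_T(0):=0$. By Lemma~\ref{lem:chain}, a nonzero codeword whose labels are all zero has infinite weight. Hence
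\begin{equation}
\label{eq:dmin}
\dmin(\Code(\Outer))\ge\min_{\bm{\sigma}\in\Outer\setminus\{0\}}\sum_{l=1}^L\omega_T(\sigma_l).
\end{equation}
It remains to choose the outer code.

\begin{theorem}
\label{th:curve}
For every $\delta>0$, every integer $T\ge1$ and every $y\in(0,1]$,
\begin{equation}
\label{eq:curve}
R^*(\delta)\ge C_0+\frac1{4T}\log\frac{25}{1+8y^{2T-1}+16y^{2T}}+\delta\log y .
\end{equation}
The bound is achieved by linear codes.
\end{theorem}

\begin{IEEEproof}
Let $\mathcal{F}$ be the set of vectors $\bm{\sigma}\in(\F_5^2)^L$ with $\sum_l\omega_T(\sigma_l)<\delta n$. It contains the zero vector. There are eight labels with $|\sigma|=1$ and sixteen with $|\sigma|=2$, so
\begin{equation*}
|\mathcal{F}|\le y^{-\delta n}\sum_{\bm{\sigma}}y^{\sum_l\omega_T(\sigma_l)}
=y^{-\delta n}\big(1+8y^{2T-1}+16y^{2T}\big)^L .
\end{equation*}
Let $\Outer$ be a subspace that is maximal subject to $\Outer\cap\mathcal{F}=\{0\}$. If $\bm{v}\notin\Outer$, then the span of $\Outer$ and $\bm{v}$ contains a nonzero $\bm{f}\in\mathcal{F}$, and so $\bm{v}\in\Outer+c\bm{f}$ for some $c\in\F_5\setminus\{0\}$. The vectors of $\Outer$ have the same form with $\bm{f}=0$. Therefore
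\begin{equation*}
25^L\le4\,|\Outer|\,|\mathcal{F}| .
\end{equation*}
By \eqref{eq:dmin}, the code $\Code(\Outer)$ has minimum distance at least $\delta n$. Its rate is at least the right-hand side of \eqref{eq:curve} minus $(\log4)/n$. The theorem follows on letting $L\to\infty$.
\end{IEEEproof}

For $T=1$, optimizing $y$ in \eqref{eq:curve} gives back \eqref{eq:dp}. Letting $T$ grow gives our main result.

\begin{theorem}
\label{th:main}
For every $0<\delta<12/25$,
\begin{equation}
\label{eq:cubic}
R^*(\delta)\ge\frac12\log5+\frac{25}{32}\left(\frac{12}{25}-\delta\right)^3 .
\end{equation}
In particular, $\dP\ge12/25$.
\end{theorem}

\begin{IEEEproof}
For a uniformly distributed label $\sigma$, the variable $\omega_T(\sigma)$ takes values in $[0,2T]$. Its mean is $(48T-8)/25=4T\delta_T$, where
\begin{equation}
\label{eq:deltaT}
\delta_T:=\frac{12}{25}-\frac{2}{25T}.
\end{equation}
Hoeffding's lemma states that a random variable $X$ with values in an interval of length $\ell$ satisfies $\log\mathsf{E}[e^{-\theta X}]\le-\theta\mathsf{E}[X]+\theta^2\ell^2/8$. Taking $y=e^{-\theta}$ in \eqref{eq:curve}, we obtain
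\begin{equation*}
R^*(\delta)-C_0\ge\theta(\delta_T-\delta)-\frac{\theta^2T}{8},\qquad\theta\ge0 .
\end{equation*}
If $\delta<\delta_T$, the choice $\theta=4(\delta_T-\delta)/T$ gives
\begin{equation*}
R^*(\delta)-C_0\ge\frac{2}{T}(\delta_T-\delta)^2 .
\end{equation*}
Now put $\Delta=12/25-\delta$ and $T=\lceil4/(25\Delta)\rceil$. Then $\delta_T-\delta\ge\Delta/2$. Since $\Delta<12/25$, we also have $T\le16/(25\Delta)$. These two inequalities give \eqref{eq:cubic}.
\end{IEEEproof}

Together with \eqref{eq:upper}, the theorem places the Plotkin point in the interval
\begin{equation}
0.48\le\dP\le0.5528 .
\end{equation}

\section{Analysis of the Bound}
\label{sec:analysis}

\subsection{Comparison with the Coset Construction}

Since it contains the case $T=1$, Theorem~\ref{th:curve} is never weaker than \eqref{eq:dp}. Table~\ref{tab:rates} shows that the gain is not confined to $\delta\ge2/5$.

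\begin{table}[ht]
\centering
\caption{Lower bounds on $R^*(\delta)-C_0$, in nats}
\label{tab:rates}
\begin{tabular}{c|cccc}
$\delta$ & $0.30$ & $0.35$ & $0.40$ & $0.45$\\
\hline
Bound of \cite{dp-pentagon} & $0.0523$ & $0.0141$ & $0$ & $0$\\
Theorem~\ref{th:curve} & $0.0572$ & $0.0275$ & $0.0077$ & $0.0005$\\
$(T,y)$ & $(2,\,0.512)$ & $(2,\,0.598)$ & $(3,\,0.78)$ & $(8,\,0.954)$
\end{tabular}
\end{table}

\begin{remark}
Suppose that an adversary may add $1$ to at most $\tau n$ symbols of the transmitted word. Two words that can produce the same output are then at distance at most $2\tau n$. Theorem~\ref{th:main} therefore gives rates above $C_0$ for every $\tau<6/25$, as stated in the introduction.
\end{remark}

\subsection{Paley Graphs}

The pentagon is the Paley graph of order five, and the argument uses only properties shared by all Paley graphs. Let $q\equiv1\pmod4$ be a prime power. On $\F_q$, give weight $0$ to zero, weight $1$ to the nonzero squares, and infinite weight to the non-squares. The graph is self-complementary and vertex-transitive, so its zero-error capacity is $\frac12\log q$ \cite{lovasz}. The coset construction reaches relative distance $\frac12(1-q^{-1})$ above this rate.

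\begin{proposition}
\label{prop:paley}
For the Paley graph of order $q$, rates above $\frac12\log q$ are achievable at every relative distance $\delta<\frac12(1-q^{-2})$.
\end{proposition}

\begin{IEEEproof}
Fix a non-square $\nu$. For finite $a$ and $b$, we have $b-\nu a=0$ only if $a=b=0$. Replace \eqref{eq:in} and \eqref{eq:out} by
\begin{align*}
\inp(Z)&=(b_1-\nu a_1,\;b_2-\nu a_2),\\
\outp(Z)&=\big((a_2+b_2)-\nu(a_1+b_1),\;(a_2-b_2)-\nu(a_1-b_1)\big).
\end{align*}
If $\outp(Z)=0$, then adding and subtracting its entries gives $a_2=\nu a_1$ and $b_2=\nu b_1$. For a finite cell this forces $Z=0$.

For a pair of weight one, both $a+b$ and $a-b$ are nonzero squares, because $-1$ is a square. Hence both entries of $\outp(Z)$ are nonzero when $Z$ is a nonzero finite cell without a pair of weight two. These are the two facts used to prove Lemma~\ref{lem:cell}.

As in Lemma~\ref{lem:chain}, the chains with label zero form a zero-error code of rate $\frac12\log q$, and every chain with a nonzero label has weight at least $2T-1$. The average of these lower bounds over the $q^2$ labels, per coordinate, is $(1-q^{-2})(2T-1)/(4T)$. If $\delta$ is below this value, the set $\mathcal{F}$ in the proof of Theorem~\ref{th:curve} is an exponentially small fraction of all label vectors, and the same argument gives an outer code of positive rate. It remains to take $T$ large.
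\end{IEEEproof}

This statement is of interest when $q$ is not a square. Otherwise, the cosets of the subfield $\F_{\sqrt q}$ are cliques, and they lead to better codes.

\subsection{Limits of the Method}
\label{sec:limits}

We return to the pentagon and ask how far constructions of this kind can go. Call a \emph{line} any of the ten sets $\{(a,b):b=\pm2a+c\}$ with $c\in\F_5$. Let $n$ be even. A \emph{causal code} of length $n$ is described by a rule which, given the symbols written so far, selects two unused coordinates and a line. The next two symbols may be any point of that line. The rule need not be linear.

A causal code has $5^{n/2}$ words. It is a zero-error code, since at the first step where two words differ they take distinct points of the same line. The products of cosets used in \cite{dp-pentagon} are causal, and so are the codes $\Chain_T(\sigma)$.

\begin{proposition}
\label{prop:limit}
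The following statements hold.
\begin{enumerate}
\item[(a)] Every sequence in $\F_5^n$ is within distance $n/2$ of any causal code. Hence a code that strictly contains a causal code has minimum distance at most $n/2$.
\item[(b)] Let $K$ pairwise disjoint causal codes of the same length be concatenated, as in \eqref{eq:code}, with any $K$-ary outer code having $M\ge2$ words. The relative minimum distance of the resulting code is at most
\begin{equation*}
\frac12\left(1-\frac1K\right)\frac{M}{M-1}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lem:pairs}(b) and the symmetry $a\mapsto-a$, every pair is within distance one of every line. Given $\bm{x}$, follow the rule of the causal code, and at each step choose a point of the selected line within distance one of the corresponding pair of $\bm{x}$. This proves (a).

For (b), let $L$ be the outer length. By the Plotkin bound, two outer words differ in at most $(1-1/K)LM/(M-1)$ positions. Take any codeword associated with the first of them. Leave it unchanged in the positions where the two outer words agree, and apply (a) in the other positions.
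\end{IEEEproof}

Part (b) gives $2/5$ for $K=5$ and $12/25$ for $K=25$. So the construction of \cite{dp-pentagon} is optimal for five inner codes, and ours is asymptotically optimal for twenty-five. By part (a), no other use of causal codes can gain more than a further $1/50$.

We do not know whether $\frac12(1-1/K)$ can be approached for arbitrarily large $K$, which would give $\dP\ge1/2$. We also do not know whether $\dP\le1/2$. Part (a) is not a converse for general codes, since a code of rate above $C_0$ need not contain a causal code.

\section{Reliability Function}
\label{sec:reliability}

The typewriter channel on $\F_5$ maps $x$ to $x$ with probability $1-\epsilon$ and to $x+1$ with probability $\epsilon$, where $0<\epsilon\le1/2$. Let $P_{\text{e}}(n,R)$ be the least maximal error probability of a code of length $n$ and rate at least $R$. The reliability function is
\begin{equation}
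E(R):=\limsup_{n\to\infty}-\frac1n\log P_{\text{e}}(n,R).
\end{equation}
It is non-increasing, and we write $E(C_0^+)$ for its limit as $R$ decreases to $C_0$.

Put $\alpha:=\sqrt{\epsilon(1-\epsilon)}$. The Bhattacharyya coefficient of two input sequences is $\alpha^{d(\bm{x},\bm{x}')}$, with $\alpha^\infty=0$. For a linear code, the union bound therefore gives
\begin{equation}
\label{eq:union}
P_{\text{e}}\le\sum_{\bm{z}\in\Code\setminus\{0\}}\alpha^{w(\bm{z})} .
\end{equation}
Dalai and Polyanskiy \cite{dp-typewriter} applied this to the coset construction. Their result implies
\begin{equation}
\label{eq:dpE}
E(C_0^+)\ge\frac25\log\frac1{\alpha(1+\alpha)},
\end{equation}
and they showed that their bound improves on the multi-letter expurgated bound. We now replace the cosets by chains.

\subsection{An Expurgated Bound for Chains}

Define the weight enumerators
\begin{equation}
W_T(\sigma):=\sum_{\bm{z}\in\Chain_T(\sigma)}\alpha^{w(\bm{z})} .
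\end{equation}
By Lemma~\ref{lem:chain}, they are all positive and $W_T(0)=1$. The next bound follows from Gallager's expurgation argument \cite{gallager}, applied to the outer code.

\begin{theorem}
\label{th:expurgated}
For $R>C_0$, every integer $T\ge1$ and every $\rho\ge1$,
\begin{equation}
\label{eq:expurgated}
E(R)\ge-\frac{\rho}{4T}\log\Bigg(\frac1{25}\sum_{\sigma\in\F_5^2}W_T(\sigma)^{1/\rho}\Bigg)-\rho(R-C_0).
\end{equation}
\end{theorem}

\begin{IEEEproof}
If $R-C_0\ge(\log25)/(4T)$, the right-hand side is not positive and there is nothing to prove. Otherwise, let $n=4TL$ and $k=\lceil n(R-C_0)/\log5\rceil$, so that $k\le2L$. Choose $\Outer$ uniformly among the $k$-dimensional subspaces of $(\F_5^2)^L$. The code $\Code(\Outer)$ has rate at least $R$. By Lemma~\ref{lem:chain}, the sum in \eqref{eq:union} equals
\begin{equation*}
Y:=\sum_{\bm{\sigma}\in\Outer\setminus\{0\}}\prod_{l=1}^LW_T(\sigma_l).
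\end{equation*}
Each nonzero vector lies in $\Outer$ with probability at most $5^{k-2L}$. Since $t\mapsto t^{1/\rho}$ is subadditive,
\begin{equation*}
\mathsf{E}\big[Y^{1/\rho}\big]\le5^k\Bigg(\frac1{25}\sum_\sigma W_T(\sigma)^{1/\rho}\Bigg)^L .
\end{equation*}
For some choice of $\Outer$, the value of $Y^{1/\rho}$ is at most its mean. Letting $L\to\infty$ proves the claim.
\end{IEEEproof}

Letting first $R\downarrow C_0$ and then $\rho\to\infty$ in \eqref{eq:expurgated}, we obtain
\begin{equation}
\label{eq:limitE}
E(C_0^+)\ge-\frac1{100T}\sum_{\sigma\in\F_5^2}\log W_T(\sigma).
\end{equation}

\subsection{Rates Close to the Zero-Error Capacity}

To evaluate \eqref{eq:limitE} for large $T$, we use the recursion
\begin{equation}
\label{eq:recursion}
W_T(\sigma)=\sum_{Z:\,\inp(Z)=\sigma}\alpha^{w(Z)}\,W_{T-1}(\outp(Z)),\qquad W_0\equiv1 .
\end{equation}
Since $S=U+V$, the two entries of $\outp(Z)$ have the same sum as those of $\inp(Z)$. So the states can be treated separately according to this sum.

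There are four nonzero states with sum zero, and both entries of each are nonzero. By Lemma~\ref{lem:cell}, a finite chain that starts in one of them stays among them. Each of its $2T$ pairs can be chosen to be light or heavy. For these four states, therefore,
\begin{equation}
\label{eq:sumzero}
W_T(\sigma)=(\alpha+\alpha^2)^{2T}.
\end{equation}

For the twenty states with a nonzero sum, we use two symmetries that preserve weights. Exchanging the two pairs of a cell exchanges the entries of both of its states. The substitution $(a,b)\mapsto(-b,a)$ sends $(S,U,V)$ to $(2S,2V,2U)$. Applied to both pairs, it doubles the input state, and it doubles the output state and exchanges its entries. By induction in \eqref{eq:recursion}, $W_T$ is invariant under exchanging the entries of $\sigma$ and under doubling $\sigma$.

Since $2$ generates the multiplicative group of $\F_5$, it suffices to consider the states with sum one. Up to exchange, these are
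\begin{equation*}
A=(1,0),\qquad B=(2,-1),\qquad C=(-2,-2).
\end{equation*}
Their transitions follow from Table~\ref{tab:pairs} and are listed in Table~\ref{tab:transitions}.

\begin{table}[ht]
\centering
\caption{Output states for the input states with sum one (L: light pair, H: heavy pair)}
\label{tab:transitions}
\begin{tabular}{c|cc|cccc}
Pairs & L, $0$ & H, $0$ & L, L & H, L & L, H & H, H\\
Weight & $1$ & $2$ & $2$ & $3$ & $3$ & $4$\\
\hline
$(1,0)$ & $(2,-1)$ & $(1,0)$ & & & & \\
$(2,-1)$ & & & $(-1,2)$ & $(1,0)$ & $(-2,-2)$ & $(0,1)$\\
$(-2,-2)$ & & & $(-2,-2)$ & $(1,0)$ & $(0,1)$ & $(-2,-2)$
\end{tabular}
\end{table}

The vector $(W_T(A),W_T(B),W_T(C))$ is thus obtained by applying the $T$-th power of
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
\alpha^2&\alpha&0\\
\alpha^3+\alpha^4&\alpha^2&\alpha^3\\
2\alpha^3&0&\alpha^2+\alpha^4
\end{pmatrix}
\end{equation}
to the all-ones vector. Expanding the characteristic polynomial shows that the largest eigenvalue of this matrix is $\alpha^2(1+\mu)$, where $\mu$ is the largest real root of
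\begin{equation}
\label{eq:mu}
(\mu^2-1-\alpha)(\mu-\alpha^2)=2\alpha .
\end{equation}
The matrix is irreducible and has a positive diagonal. By the Perron--Frobenius theorem, $\frac1T\log W_T(\sigma)$ tends to $\log(\alpha^2(1+\mu))$ for all twenty states. Substituting this and \eqref{eq:sumzero} in \eqref{eq:limitE} proves the inequality in the following theorem.

\begin{theorem}
\label{th:reliability}
For the five-input typewriter channel with $0<\epsilon\le1/2$,
\begin{equation}
\label{eq:newE}
E(C_0^+)\ge\frac15\log\frac1{\alpha^2(1+\mu)}+\frac2{25}\log\frac1{\alpha(1+\alpha)},
\end{equation}
where $\mu$ is the largest real root of \eqref{eq:mu}. For every such $\epsilon$, this bound is strictly larger than \eqref{eq:dpE}.
\end{theorem}

The last assertion is proved in the Appendix. As $\epsilon\to0$ we have $\mu\to1$, and the right-hand side of \eqref{eq:newE} is
\begin{equation*}
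\frac{12}{25}\log\frac1\alpha-\frac15\log2+o(1).
\end{equation*}
The leading coefficient in \eqref{eq:dpE} is $2/5$. Some values are given in Table~\ref{tab:reliability}.

\begin{table}[ht]
\centering
\caption{Lower bounds on $E(C_0^+)$, in nats}
\label{tab:reliability}
\begin{tabular}{c|ccc}
$\epsilon$ & $0.01$ & $0.1$ & $0.5$\\
\hline
Bound of \cite{dp-typewriter} & $0.8851$ & $0.3766$ & $0.1151$\\
Theorem~\ref{th:reliability} & $0.9488$ & $0.3873$ & $0.1159$
\end{tabular}
\end{table}

\appendix[Strict Improvement in Theorem~\ref{th:reliability}]

The right-hand side of \eqref{eq:newE} minus that of \eqref{eq:dpE} equals
\begin{equation*}
\frac1{25}\log\frac{(1+\alpha)^8}{\alpha^2(1+\mu)^5}.
\end{equation*}
We must show that this is positive for $0<\alpha\le1/2$.

We first bound $\mu$. Put $\mu_0:=1.08+0.88\alpha$. Using $\alpha^3\le\alpha^2/2$ and $\alpha^4\le\alpha^2/4$, we find
\begin{align*}
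(\mu_0^2-1-\alpha)(\mu_0-\alpha^2)-2\alpha
&=0.179712-0.880704\,\alpha+1.462656\,\alpha^2-0.219328\,\alpha^3-0.7744\,\alpha^4\\
&\ge0.179-0.881\,\alpha+1.159\,\alpha^2 .
\end{align*}
The last quadratic has a negative discriminant, so it is positive. Both factors on the left-hand side of \eqref{eq:mu} are positive and increasing in $\mu$ for $\mu\ge\mu_0$. Hence \eqref{eq:mu} has no root in that range, and $\mu<\mu_0$.

It now suffices to show that
\begin{equation*}
\varphi(\alpha):=\frac{\alpha^2(2.08+0.88\alpha)^5}{(1+\alpha)^8}
\end{equation*}
is less than one. The function $2/\alpha-8/(1+\alpha)$ is decreasing on $(0,1)$ and equals $-4/3$ at $\alpha=1/2$. Therefore, on $(0,1/2]$,
\begin{equation*}
\frac{\varphi'(\alpha)}{\varphi(\alpha)}=\frac2\alpha-\frac8{1+\alpha}+\frac{4.4}{2.08+0.88\alpha}\ge-\frac43+\frac{4.4}{2.52}>0 .
\end{equation*}
So $\varphi$ is increasing, and
\begin{equation*}
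\varphi(\alpha)\le\varphi(1/2)=\frac{2.52^5}{4\cdot1.5^8}<\frac{101.7}{102.5}<1 .
\end{equation*}
This completes the proof of Theorem~\ref{th:reliability}.

\begin{thebibliography}{99}

\bibitem{dalai}
M.~Dalai, ``Elias bound for general distances and stable sets in edge-weighted graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015. arXiv:1406.1308.

\bibitem{shannon}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.

\bibitem{lovasz}
L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~1, pp.~1--7, 1979.

\bibitem{dp-pentagon}
M.~Dalai and Y.~Polyanskiy, ``Bounds for codes on pentagon and other cycles,'' arXiv:1508.03020, 2015.

\bibitem{cdp}
D.~Cullina, M.~Dalai, and Y.~Polyanskiy, ``Rate-distance tradeoff for codes above graph capacity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016. arXiv:1607.06384.

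\bibitem{golomb-welch}
S.~W. Golomb and L.~R. Welch, ``Perfect codes in the Lee metric and the packing of polyominoes,'' \emph{SIAM J. Appl. Math.}, vol.~18, no.~2, pp.~302--317, 1970.

\bibitem{mrrw}
R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~2, pp.~157--166, 1977.

\bibitem{plotkin}
M.~Plotkin, ``Binary codes with specified minimum distance,'' \emph{IRE Trans. Inf. Theory}, vol.~6, no.~4, pp.~445--450, 1960.

\bibitem{forney}
G.~D. Forney, Jr., \emph{Concatenated Codes}. Cambridge, MA: MIT Press, 1966.

\bibitem{thommesen-justesen}
C.~Thommesen and J.~Justesen, ``Bounds on distances and error exponents of unit memory codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~5, pp.~637--649, 1983.

\bibitem{dp-typewriter}
M.~Dalai and Y.~Polyanskiy, ``Bounds on the reliability function of typewriter channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1702.07703.

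\bibitem{gallager}
R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~1, pp.~3--18, 1965.

\end{thebibliography}

\end{document}
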